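\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cum}{cum}
\def\qed{\hfill$\diamondsuit$}
\newtheorem{assumption}{\textsc{Assumption}}[section]
\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{lemma}{\textsc{Lemma}}[section]
\theoremstyle{definition}
\newtheorem{example}{\textsc{Example}}[section]
\newtheorem{remark}{\textsc{Remark}}[section]
\newcommand{\rf}{\par\noindent\hangindent2.3em\hangafter1 }

\begin{document}

\centerline{\Large A SHORT PROOF OF THE ASYMPTOTIC NORMALITY}
\centerline{\Large OF HONG'S WHITE NOISE TEST}
\centerline{\Large UNDER UNKNOWN DEPENDENCE}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
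\bigskip

Portmanteau statistics with a growing number of lags have the same normal limit
for many dependent white noise series as for independent data. Shao (2011)
established this under geometric-moment contraction of order eight, through a
long argument involving martingale approximation and joint cumulants up to the
eighth order. In this paper, we give a short and self-contained proof, which
compares the vector of sample autocovariances directly with a standard normal
vector. It uses no martingale or finitely dependent approximation, no blocking
and no cumulant beyond the fourth, and the only central limit theorem it needs
is Lyapunov's. The condition that the bandwidth grow faster than $\log n$ turns
out to be unnecessary. We also determine exactly when the statistic can be
centered by an integral of the kernel, a point left implicit in the original
statement.

\section{Introduction}

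Many diagnostic procedures in time series analysis ask whether a series is
serially uncorrelated. Let $\{u_t\}$ be stationary with mean zero and variance
$\sigma^2\in(0,\infty)$. The null hypothesis is
\[
H_0:\ \cov(u_t,u_{t-j})=0\ \mbox{ for all } j\neq0 .
\]
Given $u_1,\dots,u_n$ with sample mean $\bar u$, put
$\hat R_u(j)=n^{-1}\sum_{t=j+1}^n(u_t-\bar u)(u_{t-j}-\bar u)$ and
$\hat\rho_u(j)=\hat R_u(j)/\hat R_u(0)$. Box and Pierce (1970) based a test on
the sum of a fixed number of the $\hat\rho_u^2(j)$. Hong (1996) introduced a
kernel $K$ and a bandwidth $m_n\to\infty$, and studied
\[
T_n=\sum_{j=1}^nK^2(j/m_n)\hat\rho_u^2(j).
\]
For independent and identically distributed (iid) data and suitable $K$ and
$m_n$, he obtained
\begin{equation}\label{eq:main}
\frac{nT_n-m_nC(K)}{\sqrt{2m_nD(K)}}\rightarrow_D N(0,1),
\end{equation}
where $C(K)=\int_0^\infty K^2(x)dx$ and $D(K)=\int_0^\infty K^4(x)dx$.

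The main theorem of Shao (2011, Theorem 2.1) extends (\ref{eq:main}) to white
noise satisfying the geometric-moment contraction condition GMC(8), recalled in
Section~\ref{sec:weights}, when $\log n=o(m_n)$ and $m_n=o(n^{1/2})$. His proof
replaces the products $u_tu_{t-j}$ by martingale differences, and these in turn
by finitely dependent variables. It then splits the resulting quadratic form
and applies a martingale central limit theorem. The convergence of the
conditional variance is the longest part, and it draws on joint cumulants up to
order eight.

Other routes to results of this type have appeared since. For the truncated
kernel, Xiao and Wu (2014) allowed serial correlation, polynomially decaying
dependence and $m_n=O(n^\beta)$ with $\beta<1$. Their proof rests on finitely
dependent approximation, blocking and summability of higher order cumulants.
Guay et al. (2013) treated a data-driven version of the test by Lindeberg's
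substitution method, assuming at least twelve moments. Bhattacharjee et al.
(2014, 2021) took an approach through cumulants, and showed that four moments
suffice for several specific models. Each of these works covers cases that we
do not. Our aim is to make the proof of Shao's theorem short.

We regard the sample autocovariances as a single vector-valued function of the
iid innovations, and follow the idea of Chatterjee (2008) that normal
approximation of such a function reduces to a variance bound. We use the form
of his covariance identity that involves martingale projections [see also Dung
(2018)]. The variance is bounded through second differences and the inequality
of Efron and Stein (1981), in the spirit of the second order Poincar\'e
inequalities of Chatterjee (2009). The comparison with a normal vector is by
Slepian's interpolation, also known as the smart path [see Nourdin (2012)].
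Fang and Koike (2020) applied Stein's method to the Euclidean norm of a sum of
independent or finitely dependent vectors, and their fourth-moment bounds have
the same flavor as ours. None of these tools is new, and we prove the little
that we need of them. What we add is the observation that, in the present
problem, one elementary estimate on second differences, applied entry by entry,
covers the whole range $m_n=o(n^{1/2})$.

Some notation is needed. We write $|\cdot|$ for the Euclidean norm of a vector
and the Frobenius norm of a matrix, $\langle M,N\rangle=\sum_{i,j}M_{ij}N_{ij}$,
and $I$ for the identity matrix. For a random scalar, vector or matrix $\xi$,
set $\|\xi\|_p=(\E|\xi|^p)^{1/p}$ and $\|\xi\|=\|\xi\|_2$. The letter $C$,
without an argument, stands for constants that depend only on the process and
on the test function $h$ below. Section~\ref{sec:weights} states the comparison
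with a normal vector, Section~\ref{sec:kernel} states its consequence for
$T_n$, and Section~\ref{sec:con} has closing comments. The proofs are in
Section~\ref{sec:tech}.

\section{When the weights are arbitrary}\label{sec:weights}

Our assumptions on the process are those of Shao (2011). Let
\[
u_t=F(\dots,\varepsilon_{t-1},\varepsilon_t),
\]
with iid innovations $\varepsilon_t$ and measurable $F$. Take an independent
copy $(\varepsilon_t')$ of $(\varepsilon_t)$ and, for $t\ge1$, put
$u_t'=F(\dots,\varepsilon_{-1}',\varepsilon_0',\varepsilon_1,\dots,\varepsilon_t)$.
The process is called GMC(8) if $\E u_0^8<\infty$ and, for some $\rho\in(0,1)$,
\begin{equation}\label{eq:gmc}
\E|u_t-u_t'|^8\le C\rho^t,\qquad t\ge1 .
\end{equation}

For an integer $m$ and weights $w_1,\dots,w_m\in[0,1]$, define the random
vector $Y=(Y_1,\dots,Y_m)^\top$ and the function $q$ on $\R^m$ by
\[
Y_j=\frac1{\sigma^2\sqrt n}\sum_{t=j+1}^nu_tu_{t-j},\qquad
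q(x)=\frac1{\sqrt m}\sum_{j=1}^mw_j(x_j^2-1).
\]
Let $Z$ be a standard normal vector in $\R^m$, independent of the innovations.

\begin{theorem}\label{th:compare}
Let $u_t$ be GMC(8), and let $h:\R\to\R$ have compact support and three
continuous derivatives. Under $H_0$, for all $1\le m\le\sqrt n$ and all weights
in $[0,1]$,
\[
|\E h(q(Y))-\E h(q(Z))|\le C\left(\frac m{\sqrt n}+\frac1{\sqrt m}\right).
\]
\end{theorem}

\begin{remark}
The two terms correspond to the two conditions on the bandwidth. The first is
the price of treating $Y$ as normal. The second is the price of treating its
covariance matrix as $I$, that is, of ignoring the fourth cumulants of $u_t$.
A general third order Taylor bound would give $m^{3/2}/\sqrt n$ for the first
term. We save a factor $\sqrt m$ because the gradient of $h\circ q$ is a scalar
multiple of a linear function; see (\ref{eq:taylor}).
\end{remark}

\section{When the weights come from a kernel}\label{sec:kernel}

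The following is Shao's condition on the kernel, together with the requirement
$D(K)>0$, without which (\ref{eq:main}) is undefined.

\begin{assumption}\label{as:kernel}
The function $K:\R\to[-1,1]$ is even, vanishes outside $[-1,1]$ and has a
derivative at all but finitely many points. Moreover, $K(0)=1$ and $D(K)>0$.
\end{assumption}

\begin{theorem}\label{th:null}
Let $u_t$ be GMC(8), let Assumption~\ref{as:kernel} hold, and let
$m_n\to\infty$ with $m_n=o(n^{1/2})$. Under $H_0$,
\begin{equation}\label{eq:exact}
\frac{nT_n-\sum_{j\ge1}K^2(j/m_n)}{\sqrt{2m_nD(K)}}\rightarrow_DN(0,1).
\end{equation}
Consequently, (\ref{eq:main}) holds if and only if
\begin{equation}\label{eq:riemann}
\sum_{j\ge1}K^2(j/m_n)-m_nC(K)=o(m_n^{1/2}).
\end{equation}
In particular, (\ref{eq:main}) holds whenever $K^2$ has bounded variation.
\end{theorem}

\begin{remark}
Bounded variation holds if the derivative in Assumption~\ref{as:kernel} is
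bounded, as it is for the truncated, Bartlett, Parzen and Tukey kernels. Shao
(2011) does not list (\ref{eq:riemann}) as a hypothesis, but he uses it, with
$O(1)$ on the right, when computing the mean of his $\tilde G_{1n}$. The example
below shows that it does not follow from Assumption~\ref{as:kernel} read
literally. Thus Theorem~\ref{th:null} gives Shao's conclusion for every kernel
and bandwidth for which that conclusion is true, and it does so without
$\log n=o(m_n)$.
\end{remark}

\begin{example}
Let $K$ be even, with $K(0)=1$, $K(x)=0$ for $x>1$, and
\[
K(x)=1-k^{-1}\sin^2(8^k\pi x)\quad\mbox{on } J_k=(2^{-k},2^{1-k}],\quad k\ge1.
\]
Each piece has value $1$ and slope $0$ at both ends, so
Assumption~\ref{as:kernel} holds. On $J_k$, the function $K^2$ is a
trigonometric polynomial of degree two running through $4^k$ full periods. Take
$m_n=8^s$ with an integer $s=s_n\to\infty$. If $k<s$, each period contains
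$8^{s-k}>2$ of the equally spaced points $j/m_n$, so the Riemann sum over $J_k$
equals the integral. If $k\ge s$, then $K=1$ at every point $j/m_n$ of $J_k$.
Hence the left side of (\ref{eq:riemann}) equals
\[
m_n\int_0^{2^{1-s}}(1-K^2(x))dx\ge m_n\int_{J_s}(1-K(x))dx=\frac{m_n^{2/3}}{2s},
\]
which is of larger order than $m_n^{1/2}$.
\end{example}

\section{Conclusions}\label{sec:con}

We have derived the null distribution of Hong's statistic from two facts about
the sample autocovariances. Their covariance matrix differs from $I$ by a
bounded total amount, and their second differences with respect to the
innovations are summable uniformly in the lag. The proof also yields an error
bound for smooth test functions. The eighth moment enters because we take the
variance of a quantity of degree four in $u_t$, and we have not tried to weaken
it. Nor have we revisited the applications to ARMA and FARIMA residuals, which
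Shao (2011) deduces from his main theorem by separate arguments.

\bigskip
\centerline{REFERENCES}
\bigskip

\rf Bhattacharjee, M., A. Bose \& R. Srivastava (2014). Asymptotic validity of
a white noise test under weak conditions: a cumulants approach. Technical
report, Indian Statistical Institute, Kolkata.

\rf Bhattacharjee, M., A. Bose \& R. Srivastava (2021). A white noise test
under weak conditions. {\it Journal of Statistical Planning and Inference} 211,
362--390.

\rf Box, G. \& D. Pierce (1970). Distribution of residual autocorrelations in
autoregressive-integrated moving average time series models. {\it Journal of
the American Statistical Association} 65, 1509--1526.

\rf Chatterjee, S. (2008). A new method of normal approximation. {\it Annals of
Probability} 36, 1584--1610.

\rf Chatterjee, S. (2009). Fluctuations of eigenvalues and second order
Poincar\'e inequalities. {\it Probability Theory and Related Fields} 143, 1--40.

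\rf Dung, N. T. (2018). Poisson and normal approximations for the measurable
functions of independent random variables. arXiv:1807.10925.

\rf Efron, B. \& C. Stein (1981). The jackknife estimate of variance. {\it
Annals of Statistics} 9, 586--596.

\rf Fang, X. \& Y. Koike (2020). Large-dimensional central limit theorem with
fourth-moment error bounds on convex sets and balls. arXiv:2009.00339.

\rf Guay, A., E. Guerre \& S. Lazarov\'a (2013). Robust adaptive rate-optimal
testing for the white noise hypothesis. {\it Journal of Econometrics} 176,
134--145.

\rf Hong, Y. (1996). Consistent testing for serial correlation of unknown form.
{\it Econometrica} 64, 837--864.

\rf Nourdin, I. (2012). Lectures on Gaussian approximations with Malliavin
calculus. arXiv:1203.4147.

\rf Shao, X. (2011). Testing for white noise under unknown dependence and its
applications to diagnostic checking for time series models. {\it Econometric
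Theory} 27, 312--343. (We refer to the 2009 version, arXiv:0906.5179.)

\rf Wu, W. B. (2005). Nonlinear system theory: another look at dependence. {\it
Proceedings of the National Academy of Sciences} 102, 14150--14154.

\rf Wu, W. B. \& X. Shao (2004). Limit theorems for iterated random functions.
{\it Journal of Applied Probability} 41, 425--436.

\rf Xiao, H. \& W. B. Wu (2014). Portmanteau test and simultaneous inference
for serial covariances. {\it Statistica Sinica} 24, 577--599. (See also
arXiv:1105.3423.)

\section{Technical Appendices}\label{sec:tech}

In both appendices $u_t$ is GMC(8) white noise, rescaled so that $\sigma=1$,
and $m\le\sqrt n$. Sums over $k$ and $l$ run over $\Z$.

Let $\E_k$ integrate out $\varepsilon_k$ while all other variables are held
fixed, and put $\Delta_k\xi=\xi-\E_k\xi$. The norms $\|\Delta_ku_t\|_p$ are a
version of the dependence measures of Wu (2005). With
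$\F_k=\sigma(\varepsilon_s,s\le k)$ and $\xi$ a function of the innovations,
let
\[
\PP_k\xi=\E(\xi|\F_k)-\E(\xi|\F_{k-1})=\E(\Delta_k\xi|\F_k).
\]
By Fubini's theorem these operators all commute, $\Delta_k\Delta_k=\Delta_k$
and $\E_k\PP_k=0$. By Jensen's inequality,
$\|\PP_k\xi\|_p\le\|\Delta_k\xi\|_p\le2\|\xi\|_p$ for $p\ge1$. For square
integrable $\xi$ and $\zeta$, the orthogonal expansion
$\xi-\E\xi=\sum_k\PP_k\xi$ gives the covariance identity
\begin{equation}\label{eq:cov}
\cov(\xi,\zeta)=\sum_k\E(\PP_k\xi\,\PP_k\zeta)=\sum_k\E(\PP_k\xi\,\Delta_k\zeta)
\end{equation}
and the Efron--Stein inequality
\begin{equation}\label{eq:es}
\var(\xi)=\sum_k\|\PP_k\xi\|^2\le\sum_k\|\Delta_k\xi\|^2 .
\end{equation}
Finally, $\Delta_k$ annihilates the last term of
$\xi\zeta=(\Delta_k\xi)\zeta+(\E_k\xi)(\Delta_k\zeta)+(\E_k\xi)(\E_k\zeta)$, so
\begin{equation}\label{eq:prod}
\|\Delta_k(\xi\zeta)\|_p\le
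2\|\Delta_k\xi\|_{2p}\|\zeta\|_{2p}+2\|\xi\|_{2p}\|\Delta_k\zeta\|_{2p}.
\end{equation}

Appendix A proves Theorem~\ref{th:compare} after two lemmas, and Appendix B
deduces Theorem~\ref{th:null}.

\subsection{Appendix A}

Under $H_0$ we have $\E Y=0$. Let $\Sigma=\E(YY^\top)$. Part (a) of the first
lemma is a special case of Proposition 2 in Wu and Shao (2004). It has a very
short proof for white noise.

\begin{lemma}\label{lem:sigma}
(a) $\kappa:=\sum_{a,b,c\in\Z}|\cum(u_0,u_a,u_b,u_c)|<\infty$.
(b) $\sum_{i,j=1}^m|\Sigma_{ij}-I_{ij}|\le1+\kappa$.
\end{lemma}

\noindent Proof of Lemma~\ref{lem:sigma}: (a) Arrange the four indices as
$t_1\le\dots\le t_4$, and suppose that their largest gap $g=t_{p+1}-t_p$ is
positive. Shift time so that $t_p=0$, and put $\xi=\prod_{i\le p}u_{t_i}$ and
$\zeta=\prod_{i>p}u_{t_i}$. The cumulant is $\E(\xi\zeta)$ minus three products
of covariances. Since $\E u_t=0$ and all covariances across the gap vanish, it
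equals $\cov(\xi,\zeta)$. As $\zeta'=\prod_{i>p}u_{t_i}'$ is independent of
$\xi$, H\"older's inequality and (\ref{eq:gmc}) give
\[
|\cov(\xi,\zeta)|=|\cov(\xi,\zeta-\zeta')|
\le2\|u_0\|_4^3\sum_{i>p}\|u_{t_i}-u_{t_i}'\|_4\le C\rho^{g/8}.
\]
At most $(6g+1)^3$ triples $(a,b,c)$ produce the largest gap $g$, and (a)
follows.

(b) For $i,j\ge1$,
\[
\E(u_su_{s-i}u_tu_{t-j})={\bf 1}(s=t,\,i=j)+\cum(u_s,u_{s-i},u_t,u_{t-j}).
\]
Sum over $i<s\le n$ and $j<t\le n$, and divide by $n$. The indicator
contributes $(1-j/n)I_{ij}$ to $\Sigma_{ij}$. For each fixed $s$, the absolute
values of the cumulants, summed over $(i,t,j)$, total at most $\kappa$. So the
sum in (b) is at most $m^2/n+\kappa$. \qed

\bigskip

The second lemma concerns the random matrices
\[
U=\sum_k(\PP_kY)(\Delta_kY)^\top,\qquad V=\sum_k(\PP_kY)(\PP_kY)^\top .
\]

\begin{lemma}\label{lem:diff}
(a) $\sum_k\E|\Delta_kY|^4\le Cm^2/n$.
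(b) $\|U-\Sigma\|^2+\|V-\Sigma\|^2\le Cm^2/n$.
(c) $\|Y_j\|_4\le C$ for $j=1,\dots,m$.
\end{lemma}

\noindent Proof of Lemma~\ref{lem:diff}: We have $\Delta_0u_t=0$ for $t<0$ and
$\Delta_0u_t=\Delta_0(u_t-u_t')$ for $t\ge1$. Hence, by (\ref{eq:gmc}) and
stationarity, $\|\Delta_ku_t\|_8\le Cr^{2|t-k|}$ for all $k$ and $t$, where
$r=\rho^{1/16}$. Put $a_j(s)=r^{|s|}+r^{|s-j|}$. By (\ref{eq:prod}),
$\|\Delta_k(u_tu_{t-j})\|_4\le Ca_j(t-k)^2$. Since $\Delta_k$ and $\Delta_l$
commute and have norm at most $2$,
\[
\|\Delta_l\Delta_k(u_tu_{t-j})\|_4\le C\min\{a_j(t-k)^2,a_j(t-l)^2\}
\le Ca_j(t-k)a_j(t-l).
\]
Now $\sum_{s\in\Z}a_j(s)$ is finite and does not depend on $j$. Summing over
$k$ and $t$, we obtain the key estimate
\begin{equation}\label{eq:key}
\|\Delta_lY_j\|_4\le\sum_k\|\Delta_l\Delta_kY_j\|_4\le Cb_{jl},\qquad
b_{jl}:=\frac1{\sqrt n}\sum_{t=1}^na_j(t-l),
\end{equation}
in which the first inequality comes from the term $k=l$. Moreover,
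\begin{equation}\label{eq:b}
b_{jl}\le Cn^{-1/2},\qquad\sum_lb_{jl}\le Cn^{1/2},\qquad\mbox{and so}\qquad
\sum_lb_{jl}^2\le C .
\end{equation}

(a) By the Cauchy--Schwarz inequality,
$\sum_k\E|\Delta_kY|^4\le Cm\sum_{j=1}^m\sum_kb_{jk}^4\le Cm^2/n$.

(b) By (\ref{eq:key}) and (\ref{eq:b}), the series defining $U$ and $V$
converge absolutely in $\LL^2$. By (\ref{eq:cov}), $\E U=\E V=\Sigma$. Let $M$
be either $U$ or $V$. Using (\ref{eq:prod}) and
$\|\Delta_l\PP_kY_j\|_4\le\|\Delta_l\Delta_kY_j\|_4$, we get
\[
\|\Delta_lM_{ij}\|\le
C\sum_k\big(\|\Delta_l\Delta_kY_i\|_4\,b_{jk}+b_{ik}\|\Delta_l\Delta_kY_j\|_4\big)
\le\frac C{\sqrt n}(b_{il}+b_{jl}).
\]
So $\var(M_{ij})\le C/n$ by (\ref{eq:es}) and (\ref{eq:b}). Summing over the
$m^2$ entries gives (b).

(c) By (\ref{eq:es})--(\ref{eq:b}),
$\var(Y_j^2)\le16\|Y_j\|_4^2\sum_k\|\Delta_kY_j\|_4^2\le C\|Y_j\|_4^2$. Thus the
finite number $\|Y_j\|_4$ satisfies
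$\|Y_j\|_4^4\le\Sigma_{jj}^2+C\|Y_j\|_4^2$, and $\Sigma_{jj}\le C$ by
Lemma~\ref{lem:sigma}. This implies (c). \qed

\bigskip

\noindent{\it Proof of Theorem~\ref{th:compare}}: We begin with the test
function. Put $H=h\circ q$, $\psi=h'\circ q$ and
$A=2m^{-1/2}\mbox{diag}(w_1,\dots,w_m)$. Then $\nabla q(x)=Ax$, $|A|\le2$ and
\[
|Ax|^2\le\frac4m\sum_{j=1}^mw_jx_j^2\le4(1+|q(x)|).
\]
For $f=h$ and for $f=h'$,
\begin{equation}\label{eq:deriv}
\nabla(f\circ q)=f'(q)Ax,\qquad
\nabla^2(f\circ q)=f'(q)A+f''(q)(Ax)(Ax)^\top .
\end{equation}
Since $h$ has compact support, it follows that $|\nabla H|$, $|\nabla^2H|$,
$|\nabla\psi|$ and $|\nabla^2\psi|$ are at most $C$ on all of $\R^m$. From
$\nabla H(x)=\psi(x)Ax$ we have the identity
\begin{align*}
e(x,y)&:=\nabla H(x)-\nabla H(x-y)-\nabla^2H(x)y\\
&\phantom{:}=\{\psi(x)-\psi(x-y)-y^\top\nabla\psi(x)\}Ax-\{\psi(x)-\psi(x-y)\}Ay .
\end{align*}
By Taylor's formula the two braces are bounded by $C|y|^2$ and $C|y|$. Also
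$|Ay|\le2m^{-1/2}|y|$. Therefore, for all $v,x,y\in\R^m$,
\begin{equation}\label{eq:taylor}
|v^\top e(x,y)|\le C|y|^2\big(|v^\top Ax|+m^{-1/2}|v|\big).
\end{equation}

Next we interpolate between $Z$ and $Y$. For $\theta\in[0,\pi/2]$, let
$s=\sin\theta$, $c=\cos\theta$ and $X=sY+cZ$. As $\nabla H$ is bounded,
\[
\frac d{d\theta}\E H(X)=c\,\E[Y^\top\nabla H(X)]-s\,\E[Z^\top\nabla H(X)].
\]
Gaussian integration by parts gives
$\E[Z^\top\nabla H(X)]=c\,\E\langle I,\nabla^2H(X)\rangle$. For the other term,
write $Y=\sum_k\PP_kY$. The vector $X-s\Delta_kY=s\E_kY+cZ$ does not involve
$\varepsilon_k$, while $\E_k\PP_kY=0$. Hence
\begin{align*}
\E[Y^\top\nabla H(X)]
&=\sum_k\E\big[(\PP_kY)^\top\{\nabla H(X)-\nabla H(X-s\Delta_kY)\}\big]\\
&=s\,\E\langle U,\nabla^2H(X)\rangle+R,
\end{align*}
where $R=\sum_k\E[(\PP_kY)^\top e(X,s\Delta_kY)]$. Altogether,
\begin{equation}\label{eq:three}
\frac d{d\theta}\E H(X)=sc\,\E\langle U-\Sigma,\nabla^2H(X)\rangle
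+sc\,\langle\Sigma-I,\E\nabla^2H(X)\rangle+cR .
\end{equation}

We bound the three terms in absolute value, noting that $\|X_j\|_4\le C$ by
Lemma~\ref{lem:diff}(c). The first term is at most $Cm/\sqrt n$, by
Lemma~\ref{lem:diff}(b) and $|\nabla^2H|\le C$. By (\ref{eq:deriv}), the
$(i,j)$ entry of $\E\nabla^2H(X)$ is bounded by
$Cm^{-1/2}+Cm^{-1}\E|X_iX_j|\le Cm^{-1/2}$. So the second term is at most
$C/\sqrt m$, by Lemma~\ref{lem:sigma}(b). For the third, (\ref{eq:taylor}) and
the Cauchy--Schwarz inequality yield
\[
R^2\le C\Big(\sum_k\E|\Delta_kY|^4\Big)
\Big(\E[(AX)^\top V(AX)]+\frac1m\sum_k\E|\PP_kY|^2\Big).
\]
Here $\sum_k\E|\PP_kY|^2=\E|Y|^2\le Cm$. Further, $\|V-I\|\le C$ by
Lemmas~\ref{lem:sigma}(b) and \ref{lem:diff}(b), and
$\|AX\|_4^2\le4m^{-1}\sum_j\|X_j\|_4^2\le C$. Thus
\[
\E[(AX)^\top V(AX)]\le\E[(1+|V-I|)\,|AX|^2]\le(1+\|V-I\|)\,\|AX\|_4^2\le C,
\]
and $|R|\le Cm/\sqrt n$ by Lemma~\ref{lem:diff}(a). Integrating
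(\ref{eq:three}) over $[0,\pi/2]$ proves the theorem. \qed

\subsection{Appendix B}

\noindent{\it Proof of Theorem~\ref{th:null}}: Take $m=\lfloor m_n\rfloor$ and
$w_j=K^2(j/m_n)$. Since $K$ is bounded and has finitely many discontinuities,
$m^{-1}\sum_jw_j^2\to D(K)$. So $q(Z)$ is a sum of independent centered
variables whose variances add up to $2D(K)+o(1)$ and whose third absolute
moments add up to $O(m^{-1/2})$. By Lyapunov's theorem,
$q(Z)\rightarrow_DN(0,2D(K))$. Smooth functions with compact support determine
convergence to a probability law, so Theorem~\ref{th:compare} gives
\begin{equation}\label{eq:qY}
q(Y)\rightarrow_DN(0,2D(K)).
\end{equation}

It remains to account for the sample mean and variance. Let
$\hat Y_j=\sqrt n\hat R_u(j)$, so that
\[
\hat Y_j-Y_j=\frac{\bar u}{\sqrt n}
\Big\{(n-j)\bar u-\sum_{t=j+1}^nu_t-\sum_{t=1}^{n-j}u_t\Big\}.
\]
Under $H_0$, $\|\bar u\|=n^{-1/2}$ and the expression in braces has $\LL^2$
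norm at most $3\sqrt n$. Hence
$\E|\hat Y-Y|\le\sum_j\E|\hat Y_j-Y_j|\le3m/\sqrt n\to0$. Since
$\E|Y|^2\le Cm$,
\[
|q(\hat Y)-q(Y)|\le m^{-1/2}|\hat Y-Y|\,(2|Y|+|\hat Y-Y|)=o_p(1).
\]
By Lemma~\ref{lem:sigma}(a), $\var(\sum_{t=1}^nu_t^2)\le(2+\kappa)n$, so
$\hat R_u(0)=1+O_p(n^{-1/2})$. Together with $|\hat Y|^2=O_p(m)$, this gives
\[
nT_n=\hat R_u(0)^{-2}\sum_{j=1}^mw_j\hat Y_j^2
=\sum_{j=1}^mw_j+\sqrt m\,q(\hat Y)+O_p(m/\sqrt n).
\]
Now (\ref{eq:exact}) follows from (\ref{eq:qY}) and $m/m_n\to1$.

The left sides of (\ref{eq:main}) and (\ref{eq:exact}) differ by a nonrandom
quantity, which tends to zero exactly when (\ref{eq:riemann}) holds. Lastly,
the absolute value of the left side of (\ref{eq:riemann}) is at most
\[
\sum_{j\ge1}m_n\int_{(j-1)/m_n}^{j/m_n}|K^2(j/m_n)-K^2(x)|\,dx,
\]
which does not exceed the total variation of $K^2$. \qed

\end{document}
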